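# The Ratchet Effect with a Continuum of Types: The Optimal Contract under Small Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal short-term contract in the two-period model of Laffont and Tirole (1988) when effort costs are quadratic and uncertainty about ability is small. The principal offers an interval of output targets, and the agent randomizes over a continuum of them. The optimal outcome is unique and explicit. Low output proves low ability, but high output never proves high ability. For general effort costs and small uncertainty, every partition equilibrium is strictly suboptimal.

## 1 Introduction

How much should a regulator try to learn from a firm that expects good performance to be held against it? Should an employer who cannot promise to leave next year's targets alone offer any choice of targets this year? A firm that reports low costs faces a tighter cap at the next review, so it must be paid in advance for what it reveals. But an advance payment attracts inefficient firms, which can take the money and leave.

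Laffont and Tirole (1988) showed that, with a continuum of types, these two incentive problems rule out separation. They did not determine the optimal contract. The tractable candidates are *partition equilibria*, in which intervals of types choose the same output. Laffont and Tirole also built an equilibrium in which types overlap, and conjectured that it need not be suboptimal under small uncertainty. Sun (2011) showed that their example is in fact dominated by a partition. This left open whether overlap is ever desirable, and what the optimal contract is.

We answer both questions under small uncertainty. Let $\delta\le1$ be the discount factor and $\rho\le1$ the cost to the principal of a unit of rent. Our first result is that, unless $\delta=\rho=1$, some equilibrium with overlapping types beats every partition. This holds for general effort costs.

Our main result gives the optimum for quadratic costs. The principal offers one output target for each type. The agent picks at random among the targets of the types above him, so the principal learns only an upper bound on his ability. With a uniform prior, the position of the chosen target in this range has a Beta$(\delta\rho,1-\delta\rho)$ distribution. The contract is optimal among all menus and all continuation equilibria, and no other outcome does as well.

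The method comes from Bhaskar and Roketskiy (2019). Their consumer's randomization creates the private information that a later seller screens. They solve the model in reverse: indifference determines the second-period allocation, and the later seller's first-order condition determines the distribution that supports it. We apply this reasoning to each first-period output separately. Two new problems then arise. The resulting posteriors must average to a given prior, and the best contract must be found within an infinite-dimensional family.

Section 2 reviews earlier work and Section 3 describes the model. Section 4 contains the results, and Section 5 states their limits. The longer proofs are in the appendix.

## 2 Related literature

Freixas, Guesnerie and Tirole (1985) study the ratchet effect with two types, as do Gerardi and Maestri (2020) over an infinite horizon. The revelation principle of Bester and Strausz (2001) covers finitely many types. For a continuum, Laffont and Tirole (1988) prove non-separation, show that small uncertainty requires much pooling, and give conditions for partition equilibria to exist. Their paper and Sun (2011) are the closest to ours. The two-item equilibrium behind our Proposition 2 is in the spirit of their example, but it perturbs the best pooling contract.

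Other solutions with a continuum of types concern different problems. Skreta (2006) considers one durable good. Sun (2014) considers repeated quality provision within a restricted class of mechanisms. In Doval and Skreta (2021), the second-period good is indivisible and its value is binary. Bester and Strausz (2007) and Doval and Skreta (2022) let a device garble the agent's reports. We keep the original assumption that the principal sees the agent's choice. We know of no earlier solution of the Laffont–Tirole problem with a continuum of types in which the principal learns anything.

Randomization that disciplines a later contract appears in Fudenberg and Tirole (1990), Ma (1991) and Gul (2001). Besides the reverse construction, we take from Bhaskar and Roketskiy (2019) the argument that an optimal choice cannot lie at a convex kink of the continuation value; see also Bhaskar (2014). To average the posteriors we use the classical exponential representation of Cauchy transforms (Aronszajn and Donoghue, 1956; Krein and Nudel'man, 1977). We prove the case that we need.

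## 3 The model

An agent of ability $x\in[0,\Delta]$ works for a principal for two periods. Ability is private and constant. It has c.d.f. $F$ and a positive $C^1$ density $f$, and $h:=(1-F)/f$ is non-increasing. We often use the identity
$$E\int_0^x g(t)\,dt=E[h(x)g(x)].\tag{1}$$

If the agent produces output $y\ge0$ and is paid $s$, the flow payoffs of the agent and the principal are
$$u=s-\psi(y-x)\qquad\text{and}\qquad y-x-\psi(y-x)-\rho u.$$
The effort cost $\psi$ is $C^1$ and vanishes on $(-\infty,0]$. On $(0,\infty)$ it is smooth, with $\psi''>0$ and $\psi'''\ge0$. Efficient effort $e^*$ solves $\psi'(e^*)=1$. The discount factor $\delta$ and the weight $\rho$ lie in $(0,1]$. In either period the agent may refuse to work. He then gets zero, and the principal's payoff is negative.

This is the procurement model of Laffont and Tirole after a change of variables. If the firm's cost is $\beta-e$ and the shadow cost of funds is $\lambda$, put $x=\bar\beta-\beta$, $y=\bar\beta-\text{cost}$ and $\rho=\lambda/(1+\lambda)$. The project is worthwhile even at zero effort. The case $\rho=1$ is that of a profit-maximizing employer.

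The principal first offers an arbitrary menu of items $m$, each specifying an output $y(m)$ and a payment $s(m)$. Items may share the same terms. We treat refusal as an item with $y=s=0$. The agent chooses, possibly at random. The principal sees $m$, forms a posterior $\mu_m$, and offers a second menu.

An *equilibrium* consists of a first-period menu, measurable strategies and beliefs. Every type chooses optimally, beliefs follow Bayes' rule, and each second menu is optimal given $\mu_m$. An equilibrium is *optimal* if it maximizes the principal's expected payoff $\Pi$ over all equilibria.

The second period is a standard screening problem. Call an effort schedule $b:[0,\Delta]\to[0,\infty)$ *admissible* if $x+b(x)$ is non-decreasing. Any menu induces admissible efforts $b(x)=(y_2(x)-x)_+$ and rents $U(x)=U(0)+\int_0^x\psi'(b)$. Conversely, any admissible schedule can be implemented with $U(0)=0$, outputs $x+b(x)$ and no refusals. So after item $m$ we have $U_m(0)=0$, and the schedule $b(\cdot,m)$ maximizes
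$$E\Big[b(x)-\psi(b(x))-\rho\int_0^x\psi'(b(t))\,dt\;\Big|\;m\Big]\tag{2}$$
over admissible schedules.

Write $a(x,m)=(y(m)-x)_+$ for first-period effort, and define
$$W_m(x)=s(m)-\psi(y(m)-x)+\delta U_m(x),\qquad V(x)=\max_mW_m(x),$$
$$\sigma(e,x)=e-\psi(e)-\rho h(x)\psi'(e).$$

**Lemma 1.** *In any equilibrium:*

1. *For almost every $m$, $W_m=V$ on the support of $\mu_m$.*
2. *If $W_m(t)=V(t)$ and $V$ is differentiable at $t\in(0,\Delta)$, then $V'(t)=\psi'(a(t,m))+\delta\psi'(b(t,m))$.*
3. *$\Pi\le E[\sigma(a,x)+\delta\sigma(b,x)]-\rho V(0)$. Equality holds if $V$ is absolutely continuous and the agent never refuses or produces less than $x$.*

*Proof.* Each $W_m$ is continuous and non-decreasing, so $V$ is lower semicontinuous and non-decreasing. The set $\{W_m=V\}$ is therefore closed, and it has posterior probability one. This gives part 1.

Fix the choices of type $t$ in both periods and vary the type. The resulting payoff is differentiable, lies below $V$, and touches $V$ at $t$. This gives part 2.

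Finally, $\Pi\le E[a-\psi(a)+\delta(b-\psi(b))-\rho V]$. Monotonicity and (1) give $EV\ge V(0)+E[hV']$, and part 3 follows. ∎

### 3.1 Commitment and pooling

Let $c(x)$ maximize $\sigma(\cdot,x)$ over $e\geq 0$. It is non-decreasing. A principal who can commit implements $c$ in both periods (Baron and Besanko, 1984) and earns
$$\Pi^c=(1+\delta)E\sigma(c(x),x).$$
Without commitment she can offer the single item $(y,\psi(y))$, learn nothing, and implement $c$ in period 2. For small $\Delta$ the best such contract earns
$$\Pi^p=\max_yE\sigma((y-x)_+,x)+\delta E\sigma(c(x),x).$$

In every equilibrium that we construct, a first-period refusal leads to the belief $x=\Delta$. It then gives every type zero, so it is never a profitable deviation.

## 4 Short-term contracts

### 4.1 Partition equilibria are not optimal

In a *partition equilibrium*, $[0,\Delta]$ is divided into countably many intervals, and each interval chooses its own item.

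**Proposition 2.** *Fix $\psi$, $K\ge1$, and $\delta,\rho$ with $\delta\rho<1$. There is $\Delta_0>0$ with the following property. If $\Delta<\Delta_0$ and $1/K\le\Delta f\le K$, then some equilibrium with a two-item menu gives the principal strictly more than every partition equilibrium.*

*Proof.* See Appendix A.1. ∎

The lowest type in a cell earns no future rent, while he would earn a rent at a positive marginal rate in the cell below. Outputs in different cells must therefore be far apart. Under small uncertainty this is too costly, so pooling is the best partition. Randomization removes the gap, because the low types use both items.

### 4.2 Nested posteriors: An overview

From now on we use the following assumptions.

**A1:** $\psi(e)=e_+^2/2$.

**A2:** $\eta:=\max\{\Delta,h(0)\}\le\delta/15$.

**A3:** $k:=\delta\rho<1$, $f$ is $C^2$, and $\Delta\max|f'|\le\frac12(1-k)\min f$.

When $k<1$, A2 and A3 hold for any positive $C^2$ density once it is conditioned on a short enough interval. Under A1 and A2, $e^*=1$ and $c=1-\rho h$.

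This subsection is a guide to the construction, and the proofs do not rely on it. The optimal equilibrium has four features.

1. All items chosen by type $x$ give the same marginal rent: $y-x+\delta b=V'(x)$. So $V$ determines second-period effort after every output.
2. If a posterior began at a type above $0$ who exerts positive effort, $V$ would have a kink there. Kinks and zero effort are both costly. Each posterior therefore has support $[0,r]$ for some $r$.
3. Type $r$ exerts efficient effort. The output is thus $Z(r)$, where $Z(x)=V'(x)+x-\delta$.
4. The principal's first-order condition then requires the posterior hazard rate at $x$ to be $k/(Z(r)-Z(x))$.

It remains to choose $V$ and to make the posteriors average to $F$. The right choice is
$$V^*(x)=(1+\delta)\int_0^x\Big(1-\rho\,\frac{t+h(t)}2\Big)dt,\qquad Z(x)=1+x-(1+\delta)\rho\,\frac{x+h(x)}2.$$
Its value is
$$\Pi^*=\Pi^c-\frac{(1+\delta)\rho}{8}\Big[2(1-\rho)E x^2+(3-\delta)\rho\,Eh^2\Big].$$

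### 4.3 Characterization of the optimal contract

We first bound the payoff of an arbitrary equilibrium under A1 and A2. We assume nothing about its supports, atoms or ironing.

For any fixed pair of choices, the agent's payoff plus $(1+\delta)x^2/2$ is convex in $x$. Hence $V+(1+\delta)x^2/2$ is convex. We let $V'$ denote the right derivative (the left one at $\Delta$), so that
$$Q(x):=V'(x)+(1+\delta)x$$
is non-decreasing. It is bounded, because $V'\ge0$ and the marginal rent of type $\Delta$'s optimal choices bounds $V'(\Delta)$. Thus $V$ is Lipschitz. By Lemma 1, $a+\delta b=V'(x)$ almost surely, so $a$, $b$ and $y$ are almost surely bounded.

**Lemma 3.** *For almost every $m$, we have $1-\rho E[x\mid m]\le E[b\mid m]\le1$. Moreover, for every bounded non-decreasing $g$, with $g^-=\max\{-g,0\}$,*
$$E\Big[(b-1)g(x)+\rho\int_0^xg\;\Big|\;m\Big]\ge-\rho\,E\Big[\int_0^xg^-(t)\mathbf 1_{\{b(t,m)=0\}}dt\;\Big|\;m\Big].\tag{3}$$

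*Proof.* For small $\varepsilon>0$, the schedules $b+\varepsilon$, $(1-\varepsilon)b$ and $(b+\varepsilon g)_+$ are admissible. Along each of them, the derivative of (2) at $\varepsilon=0$ is non-positive.

The first gives the lower bound on $E[b\mid m]$. The second gives $E[b^2\mid m]\le E[b\mid m]$, and hence the upper bound.

The third has direction $g+N$, where $N=g^-\mathbf 1_{\{b=0\}}$. By dominated convergence,
$$E\Big[(1-b)(g+N)-\rho\int_0^x(g+N)\;\Big|\;m\Big]\le0.$$
Since $(1-b)N=N\ge0$, this implies (3). ∎

The right side of (3) involves only types who would exert no effort. The kink argument shows that $Q$ is low at such types.

**Lemma 4.** *For almost every $m$, the following holds. Suppose $t>0$ lies strictly below the top of the support of $\mu_m$, $V$ is differentiable at $t$, and $b(t,m)=0$. Then $Q(t)\le\max\{y(m),\Delta\}+\delta\Delta$.*

*Proof.* If $t$ is in the support, Lemma 1 gives $Q(t)=\max\{y,t\}+\delta t$.

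Otherwise let $t'$ be the first point of the support above $t$. Setting effort to zero on $[t,t')$ preserves admissibility and changes effort with posterior probability zero. It lowers the rent on $[t',\Delta]$, a set of positive probability, by $\int_t^{t'}b$. Optimality forces this integral to vanish.

So $W_m$ has left derivative $(y-t')_+$ at $t'$. Since $V\ge W_m$ with equality at $t'$, the left derivative of $V$ is no larger. Therefore $Q(t)\le Q(t'-)\le\max\{y,t'\}+\delta t'$. ∎

**Proposition 5.** *Under A1 and A2, every equilibrium satisfies*
$$\Pi\le\Pi^*-\tfrac18E\big[(V'-V^{*\prime})^2\big]-\rho V(0).$$

*Proof.* Define
$$A=a-c,\quad B=b-c,\quad G=V'-V^{*\prime},\quad \chi=\rho(x-h),\quad y^c=x+c.$$
Since $\sigma(e,x)=c^2/2-(e-c)^2/2$, Lemma 1 gives
$$\Pi\le\Pi^c-\tfrac12E[A^2+\delta B^2]-\rho V(0).\tag{4}$$
Put
$$p(x)=(1-\delta)Q(x)+\delta(1+\delta)\big(1+(1-\rho)x\big),\qquad \ell=(1+\delta)\chi y^c-\tfrac14(1+\delta)^2\chi^2.$$
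The function $p$ is bounded and non-decreasing. Almost surely,
$$A^2+\delta B^2=G^2+\ell+Bp-(1+\delta)(B+\chi)\max\{y,x\}.\tag{5}$$
To check this, let $D=A+\delta B$ and substitute
$$G=D+\tfrac12(1+\delta)\chi,\qquad\max\{y,x\}=A+y^c,\qquad p=(1-\delta)D+(1+\delta)y^c-\delta(1+\delta)\chi.$$
The right side of (5) becomes $D^2+(1-\delta)BD-(1+\delta)AB$, which equals $A^2+\delta B^2$.

By (1), $Eh=Ex$ and $E[xh]=Ex^2/2$. Hence
$$E\chi=0,\qquad E[\chi x]=\tfrac12\rho Ex^2,\qquad E\chi^2=\rho^2Eh^2.\tag{6}$$
As $y^c=1+(1-\rho)x+\chi$, it follows that $\Pi^c-\frac12E\ell=\Pi^*$.

Now let $g(t,m)=p(t)-(1+\delta)y(m)$. Take expectations in (5), using (1) and $B+\chi=b-1+\rho x$:
$$E[A^2+\delta B^2]=EG^2+E\ell+R_1-R_2,\tag{7}$$
where
$$R_1=E\Big[(b-1)g(x,m)+\rho\int_0^xg(t,m)\,dt\Big],\qquad R_2=(1+\delta)E[(b-1+\rho x)(x-y)_+].$$
Appendix A.2 uses Lemmas 3 and 4 to show that $R_1\ge-\frac8{15}EG^2$ and $R_2\le\frac5{24}EG^2$. Since $\frac8{15}+\frac5{24}<\frac34$, the result follows from (4) and (7). ∎

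We next construct an equilibrium that attains the bound. For $0\le x<r<z\le\Delta$, define
$$S_r(x)=\exp\Big[-\int_0^x\frac{k\,dt}{Z(r)-Z(t)}\Big],\qquad T_r(z)=\exp\Big[\int_z^\Delta\frac{k\,dt}{Z(t)-Z(r)}\Big],$$
$$\omega(r)=\frac{Z'(r)}{\pi k}\,\sin\Big(\frac{\pi k}{Z'(r)}\Big)\exp\Big[\mathrm{p.v.}\!\int_0^\Delta\frac{k\,dt}{Z(r)-Z(t)}\Big],$$
$$\varphi(r)=\omega(r)\Big[f(\Delta)-\int_r^\Delta f'(z)T_r(z)\,dz\Big].$$
Here p.v. denotes the Cauchy principal value.

**Lemma 6.** *Under A3, $Z'>k$, $\varphi>0$ on $(0,\Delta)$, and*
$$\int_x^\Delta S_r(x)\varphi(r)\,dr=1-F(x)\quad\text{for all }x\in[0,\Delta].\tag{8}$$

*Proof.* See Appendix A.3. ∎

Since $Z$ is Lipschitz, $S_r(x)$ falls to zero as $x\uparrow r$. So $S_r$ is the survival function of a distribution with support $[0,r]$. Equation (8) says that $\varphi$ is a probability density under which these distributions average to the prior.

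**Theorem 7.** *Under A1–A3, the following equilibrium is optimal, and its payoff is $\Pi^*$.*

1. *The first menu has one item for each $r\in[0,\Delta]$, with output $Z(r)$ and payment $Z(r)^2/2$.*
2. *The agent randomizes so that $(x,r)$ has joint density*
$$\varphi(r)\,\frac{kS_r(x)}{Z(r)-Z(x)},\qquad0<x<r<\Delta.$$
*The posterior after item $r$ has survival function $S_r$.*
3. *After item $r$, the second menu leaves type $0$ no rent and implements*
$$b(x,r)=1-\frac{Z(r)-Z(x)}\delta,\qquad x\in[0,\Delta].$$

*Proof.* By (8), the marginal of $x$ is $F$. So part 2 defines a strategy for almost every type, and the remaining types may choose any item.

We have $\Delta<1-\eta\le Z\le1+\eta$. Thus $b(\cdot,r)\ge1-2\eta/\delta>0$. It is also increasing, and so it is admissible.

Consider the agent. For every $r$, we have $W_r(0)=0$ and
$$W_r'(x)=Z(r)-x+\delta b(x,r)=Z(x)+\delta-x=V^{*\prime}(x).$$
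Every item gives type $x$ the payoff $V^*(x)\ge0$, so his randomization is optimal.

Consider the principal in period 2. For $r>0$, the posterior has inverse hazard rate $w=(Z(r)-Z(x))/k$. By the analogue of (1), her objective (2) is the posterior mean of $b-b^2/2-\rho wb$. The schedule $b(x,r)=1-\rho w$ maximizes this pointwise. After $r=0$ she believes that $x=0$, and $b(0,0)=1$ is optimal.

Finally, (4) holds with equality and $V(0)=0$. In (7), $G=0$, and $R_2=0$ because $y>\Delta$. Also $R_1=E[(b-1+\rho w)g]=0$. Hence $\Pi=\Pi^*$, which is optimal by Proposition 5. ∎

### 4.4 Uniqueness of the optimal outcome

**Theorem 8.** *Under A1–A3, every optimal equilibrium has the same joint distribution of ability, outputs and payments as the equilibrium of Theorem 7.*

*Proof.* By Proposition 5, an optimal equilibrium has $V=V^*$. Inequalities (9) and (11) in Appendix A.2 then give $\Delta\le y\le1+\eta$ almost surely.

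Fix a typical item $m$, and define
$$\tilde b(t)=1-\frac{y-Z(t)}\delta\quad\text{on }[0,\Delta].$$
This schedule is increasing and is at least $1-2\eta/\delta>0$. By Lemma 1, $b=\tilde b$ holds $\mu_m$-almost surely. Since $W_m=V^*$ on the support, the rent there is
$$U_m(x)=\int_0^x\tilde b-\frac{W_m(0)}\delta,\qquad\text{where }W_m(0)\le V^*(0)=0.$$
So $\tilde b$ induces the same efforts as $b$ with weakly lower rents. As $b$ is optimal, $W_m(0)=0$ and $\tilde b$ is also optimal. In particular $s=y^2/2$, and the second-period outcome is the same function of $(x,y)$ as in Theorem 7.

It remains to identify the distribution of $(x,y)$. For any $C^1$ function $g$, both $\tilde b+\varepsilon g$ and $\tilde b-\varepsilon g$ are admissible when $\varepsilon$ is small. The first-order condition for (2) is therefore
$$y\,E[g(x)\mid m]=E[(Lg)(x)\mid m],\qquad (Lg)(x):=Z(x)g(x)+k\int_0^xg.$$
The operator $L$ maps $C^1$ functions to $C^1$ functions. Iterating and taking expectations gives
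$$E[y^ng(x)]=\int_0^\Delta(L^ng)(x)f(x)\,dx\qquad\text{for all }n\ge0.$$
The right side does not depend on the equilibrium. Taking $g(x)=x^j$ fixes every joint moment of the bounded pair $(x,y)$, and hence its distribution. ∎

### 4.5 Lack of commitment: Effects on welfare, effort and rents

**Proposition 9.** *Under A1–A3, the optimal equilibrium has the following properties.*

1. *The gain over pooling is $\Pi^*-\Pi^p=\frac12\operatorname{Var}\big[(1-\rho)x+\frac12(1-\delta)\chi\big]>0$.*
2. *Expected second-period effort equals commitment effort: $E[b\mid x]=c(x)$ almost surely.*
3. *The agent's expected rent is strictly higher than under commitment.*

*Proof.* The best pooling output is $Ey^c$, so $\Pi^p=\Pi^c-\frac12\operatorname{Var}y^c$. Expanding both variances with (6) gives the formula in part 1. The bracket is strictly increasing in $x$ because $\delta\rho<1$.

By Theorem 7 and (8),
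$$f(x)E[1-b\mid x]=\rho\int_x^\Delta S_r(x)\varphi(r)\,dr=\rho(1-F(x)).$$
This is part 2.

By (1), the difference in expected rents is $\frac12(1+\delta)\rho E[h(h-x)]$. The function $h-x$ is strictly decreasing with mean zero, and $h$ is non-increasing and not constant. So the difference is positive. ∎

The formula in part 1 does not use A3. When $\delta=\rho=1$ it gives $\Pi^*=\Pi^p$, so under A1 and A2 pooling is optimal by Proposition 5. The condition $\delta\rho<1$ in Proposition 2 therefore cannot be dropped.

### 4.6 An example

Let $F$ be uniform, with $\Delta\le\delta/15$ and $k<1$. Then
$$Z(r)=1+r-\tfrac12(1+\delta)\rho\Delta,\qquad S_r(x)=\Big(1-\frac xr\Big)^k,\qquad\varphi(r)=\frac{\sin\pi k}{\pi k\Delta}\Big(\frac r{\Delta-r}\Big)^k.$$
Type $x$ draws $\zeta$ from the Beta$(k,1-k)$ distribution and chooses item $r=x+(\Delta-x)\zeta$. His efforts are
$$a=1-\tfrac12(1+\delta)\rho\Delta+(\Delta-x)\zeta,\qquad b=1-\frac{(\Delta-x)\zeta}\delta.$$
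Harder work today is exactly offset by an easier contract tomorrow.

Measured in units of $\Delta^2/24$, pooling loses $(1+\rho)^2$ relative to commitment. The optimal contract loses $(1+\rho)^2-(1-\delta\rho)^2$. In the table, $\rho=3/13$ corresponds to $\lambda=0.3$.

| $\rho$ | $\delta$ | Loss from pooling | Optimal loss | Share recovered |
|---|---|---|---|---|
| 3/13 | 1 | 1.515 | 0.923 | 39% |
| 3/13 | 1/2 | 1.515 | 0.732 | 52% |
| 1 | 1/2 | 4 | 3.75 | 6% |

Both losses vanish as uncertainty disappears, but their ratio stays fixed. Pooling therefore remains a poor approximation when the benchmark is the value of commitment.

## 5 Concluding remarks

Under small uncertainty, the principal should generally neither pool the agent's types nor sort them into intervals. With quadratic costs she does best with nested posteriors, each of which includes the least able type. Her own optimization in period 2 determines their shape.

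The results have limits. The explicit solution requires quadratic costs and A2–A3, and we have not optimized the constant in A2. For other costs we prove only that partitions are suboptimal. The optimal contract under large uncertainty remains open. So does the value of a mediator, who could free the principal from keeping the agent indifferent among outputs.

## A Appendix

### A.1 Proof of Proposition 2

We have $h\le h_0:=h(0)$, $\Delta/K\le h_0\le K\Delta$, and $Ex\ge\Delta/(2K)$. Terms written $O(\Delta^j)$ or $o(1)$ are uniform over the priors in the statement.

**Step 1: no partition beats pooling.** Ignore cells of length zero. Take a cell with item $(y,s)$, and a higher cell with item $(y',s')$ and left endpoint $l$.

In period 2, constant effort $e^*$ is admissible and leaves rent at most $\Delta$. So some interior type $x$ of the lower cell has $b-\psi(b)\ge e^*-\psi(e^*)-\Delta$. His second-period item $(y_2,s_2)$ therefore has $y_2=e^*+o(1)$.

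After the higher item, type $l$ earns no rent. Otherwise the principal would gain by setting effort to zero below $l$. By Lemma 1, taking $(y',s')$ and then refusing is optimal for $l$. Hence the function
$$t\mapsto[s'-\psi(y'-t)]-[s-\psi(y-t)+\delta(s_2-\psi(y_2-t))]$$
is non-positive at $x$ and non-negative at $l>x$. At some $t$ between them,
$$\psi'(y'-t)\ge\psi'(y-t)+\delta\psi'(y_2-t)\ge\psi'(y-t)+\delta/2.$$
So there is $\varepsilon>0$, independent of small $\Delta$, such that at most one cell has output within $\varepsilon$ of $e^*$.

Choose $\varepsilon'\in(0,\varepsilon)$ so that the minimum of $y-\psi(y)$ on $|y-e^*|\le\varepsilon'$ exceeds its supremum on $|y-e^*|>\varepsilon$. Note that $\sigma(e,x)\le e-\psi(e)$, with a gap of $O(\Delta)$ near $e^*$. For small $\Delta$ there are two cases.

- Some cell has output within $\varepsilon'$ of $e^*$. Then giving this output to every type weakly raises first-period $\sigma$ pointwise.
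- No cell does. Then giving every type the output $e^*$ raises it pointwise.

Second-period $\sigma$ is at most $\sigma(c,x)$. By Lemma 1, $\Pi\le\Pi^p$.

**Step 2: a two-item equilibrium.** The best pooling output $y$ tends to $e^*$. Its first-order condition, with $Eh=Ex$, gives
$$y=e^*+(1-\rho)Ex+O(\Delta^2).$$
For $w$ near zero, let $\hat e(w)=e^*-\rho w+O(w^2)$ solve $1-\psi'(e)=\rho w\psi''(e)$. For $w\ge0$ it maximizes the concave function $e-\psi(e)-\rho w\psi'(e)$. Put $J(w)=\psi'(\hat e(w))$, so that $J'<0$.

Fix $\alpha\in(0,\frac12)$, and define $y_L<y$ by
$$\psi'(y_L)+\delta=\psi'(y)+\delta J\big(h_0/(1-\alpha)\big).$$
Offer the items $L=(y_L,\psi(y_L))$ and $H=(y,\psi(y))$. Consider the equation
$$\psi'(y_L-x)+\delta J\Big(\frac M\nu\Big)=\psi'(y-x)+\delta J\Big(\frac{1-F(x)-M}{f(x)-\nu}\Big).\tag{$*$}$$
It holds at $(x,M,\nu)=(0,0,\alpha f(0))$, where the difference of its two sides has non-zero derivative in $\nu$. So it defines a $C^1$ function $\nu=\Gamma(x,M)$ near $(0,0)$.

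For small $x_1>0$, solve $-M'=\Gamma(x,M)$ on $[0,x_1]$ with $M(x_1)=0$. Then $M=O(x_1)$ and $\nu=\alpha f(0)+O(x_1)$. Let types $x\le x_1$ choose $L$ with probability $\nu/f$, and let all other choices be $H$.

On $[0,x_1]$, the posterior inverse hazard rates $w_L$ and $w_H$ are the two arguments of $J$ in $(*)$. Above $x_1$, $w_H=h$. The schedules $b_L=\hat e(w_L)$ and $b_H=\hat e(w_H)$ maximize (2) pointwise. They are admissible for the following reasons.

- We have $w_L'=-1+O(x_1)$, so $b_L$ increases on $[0,x_1]$. Extend it by $b_L(x)=e^*+x_1-x$ above $x_1$.
- The difference $\psi'(y-x)-\psi'(y_L-x)$ is non-increasing in $x$. So by $(*)$, $b_H$ increases on $[0,x_1]$.
- At $x_1$, $w_H$ jumps down from about $h_0/(1-\alpha)$ to $h(x_1)$, and it is non-increasing afterwards.

Both items give type $0$ zero, so $(*)$ implies $W_L=W_H$ on $[0,x_1]$. For $x>x_1$,
$$W_H'-W_L'\ge\psi'(y-x)-\psi'(y_L-x)+\delta\psi'(b_H(x_1))-\delta\psi'(e^*+x_1-x).$$
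The right side vanishes at $x_1$ and has derivative $\delta\psi''(e^*)+O(\Delta)>0$. So these types prefer $H$, and we have an equilibrium.

**Step 3: it beats pooling.** Write $\sigma_0=\sigma(\cdot,0)$ and $c_0=c(0)=\hat e(h_0)$. By Lemma 1,
$$\Pi-\Pi^p=f(0)x_1\Big\{\alpha\Lambda(\alpha)+(1-\alpha)\delta\big[\sigma_0\big(\hat e(\tfrac{h_0}{1-\alpha})\big)-\sigma_0(c_0)\big]\Big\}+O(x_1^2),$$
where
$$\Lambda(\alpha)=\sigma_0(y_L)-\sigma_0(y)+\delta[\sigma_0(e^*)-\sigma_0(c_0)].$$
The second term in braces is $O(\alpha^2)$, because $c_0$ maximizes $\sigma_0$. At $\alpha=0$, up to errors $O(\Delta^2)$,
$$y-y_L=\delta\rho h_0,\qquad y-c_0=(1-\rho)Ex+\rho h_0,\qquad e^*-c_0=\rho h_0.$$
Expanding $\sigma_0$ around $c_0$ gives
$$\Lambda(0)=\psi''(e^*)\,\delta\rho h_0\big[(1-\rho)Ex+\tfrac12(1-\delta)\rho h_0\big]+O(\Delta^3).$$
Since $\delta\rho<1$, this is positive for all small $\Delta$. Choosing $\alpha$ small, and then $x_1$ small, gives $\Pi>\Pi^p$. ∎

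### A.2 Completion of the proof of Proposition 5

Let $\bar G=E[G(x)\mid m]$, so that $E\bar G^2\le EG^2$. By Lemma 3 and $\delta\le(1+\delta)/2$,
$$E[a\mid m]=\bar G+E[V^{*\prime}-\delta b\mid m]\le\bar G+1.$$
Since $\max\{y,\Delta\}\le a+\Delta$ for every type,
$$\max\{y,\Delta\}\le\bar G+1+\eta.\tag{9}$$
The definition of $V^*$ gives
$$Q(t)\ge G(t)+(1+\delta)(1-\eta/2).\tag{10}$$

**The bound on $R_1$.** Take $(t,m)$ as in Lemma 4. Combining that lemma with (9) and (10) gives
$$\bar G-G(t)\ge\delta-3\eta\ge\tfrac45\delta.$$
So $P:=(\bar G^2+G(t)^2)^{1/2}$ satisfies $P\ge0.565\,\delta$. Using (9) and (10) again,
$$-g(t,m)\le(1+\delta)\bar G-(1-\delta)G(t)+\big(1+\delta+\tfrac12(1-\delta^2)\big)\eta\le2P+\tfrac2{15}\delta\le\frac{4P^2}\delta.$$
The last step holds because $4v^2-2v>2/15$ for $v\ge0.565$.

Lemma 4 covers almost every $t$ that contributes to the right side of (3). Hence, by (3) and (1),
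$$R_1\ge-\frac4\delta E\int_0^x\big(\bar G^2+G(t)^2\big)dt=-\frac4\delta\big(E[x\bar G^2]+E[hG^2]\big)\ge-\frac{8\eta}\delta EG^2\ge-\frac8{15}EG^2.$$

**The bound on $R_2$.** Suppose $y(m)<\Delta$. Then $a\le\eta$, $E[b\mid m]\le1$ and $V^{*\prime}\ge(1+\delta)(1-\eta)$. So $\bar G\le-1+3\eta\le-4/5$. It follows that
$$\Pr(y<\Delta)\le\tfrac{25}{16}EG^2.\tag{11}$$
Now $b-1+\rho x\le b$ and $(x-y)_+\le\Delta\mathbf 1_{\{y<\Delta\}}$. Using $E[b\mid m]\le1$ once more,
$$R_2\le2\Delta\Pr(y<\Delta)\le\tfrac2{15}\cdot\tfrac{25}{16}EG^2=\tfrac5{24}EG^2.\qquad∎$$

### A.3 Proof of Lemma 6

**Positivity.** Let $\varepsilon=\Delta\max|f'|/\min f$, so that $k\le1-2\varepsilon$. We have $h\le(1+\varepsilon)\Delta$, and hence
$$Z'=1+\tfrac12(1+\delta)\rho\,\frac{hf'}f\ge1-\varepsilon-\varepsilon^2.$$
Since $(1-\varepsilon)(1-\varepsilon-\varepsilon^2)=1-2\varepsilon+\varepsilon^3>k$, the number $\gamma:=k/\min Z'$ satisfies $0<\gamma<1-\varepsilon$. Thus $Z'>k$ and $\omega>0$.

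Next, $T_r(z)\le((\Delta-r)/(z-r))^\gamma$, so
$$\int_r^\Delta|f'(z)|T_r(z)\,dz\le\frac{\Delta\max|f'|}{1-\gamma}<\min f.$$
Therefore $\varphi>0$.

**An identity.** We claim that, for $0\le x<z\le\Delta$,
$$\int_x^z\omega(r)S_r(x)T_r(z)\,dr=z-x.\tag{12}$$
Let $I=[u_0,u_1]=[Z(x),Z(z)]$, and define $\xi$ on $I$ by $\xi(Z(t))=k/Z'(t)$. Since $Z$ is $C^2$, $\xi$ is Lipschitz. Also $0<\xi\le\gamma$ and $\int_I\xi=k(z-x)$. The function
$$\Phi(\tau)=\exp\int_I\frac{\xi(u)\,du}{\tau-u}$$
is analytic on $\mathbb C\setminus I$, and equals $1+k(z-x)/\tau+O(\tau^{-2})$ at infinity. Its counterclockwise integral around the rectangle with corners $u_0-1\pm i\theta$ and $u_1+1\pm i\theta$ is therefore $2\pi ik(z-x)$.

Let $\hat u$ be the point of $I$ nearest to $\tau$. Then $|\xi(u)-\xi(\hat u)|\le C|\tau-u|$ for $u\in I$. So the exponent in $\Phi$ differs from $\xi(\hat u)\log\frac{\tau-u_0}{\tau-u_1}$ by a bounded amount. For $\theta\le1$, $|\Phi|$ on the rectangle is thus at most $C'(1+|\operatorname{Re}\tau-u_1|^{-\gamma})$, which is integrable.

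For $v$ in the interior of $I$, the Sokhotski–Plemelj formula gives
$$\Phi(v\mp i0)=\exp\Big[\mathrm{p.v.}\!\int_I\frac{\xi(u)\,du}{v-u}\pm i\pi\xi(v)\Big].$$
Outside $I$ the two boundary values agree. Letting $\theta\downarrow0$, dominated convergence yields
$$\int_I\sin(\pi\xi(v))\exp\Big[\mathrm{p.v.}\!\int_I\frac{\xi(u)\,du}{v-u}\Big]dv=\pi k(z-x).$$
Substitute $v=Z(r)$ and $u=Z(t)$. This preserves principal values, because $Z$ is $C^2$ with $Z'>0$. The factors $S_r(x)$ and $T_r(z)$ remove exactly the portions $[0,x]$ and $[z,\Delta]$ from the integral in $\omega$. This proves (12).

**Averaging.** We have $T_r(\Delta)=1$. By (12) and Fubini's theorem, which applies because $f'$ is bounded and the kernel in (12) is positive,
$$\int_x^\Delta S_r(x)\varphi(r)\,dr=f(\Delta)(\Delta-x)-\int_x^\Delta f'(z)(z-x)\,dz=\int_x^\Delta f(z)\,dz.$$
This is (8). ∎
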